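\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\gep}{g_{\ep}}
\newcommand{\bigo}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\dvol}{\,{\rm d}vol_{\gep}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}

\title{A short proof of the generalized connected sum theorem
for constant scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mazzieri's theorem that two nondegenerate metrics
with the same constant scalar curvature can be glued along a common
submanifold of codimension at least $3$. The neck is obtained by stretching
the radial direction only, so that its scalar curvature and Laplacian are
given by exact formulas. The linear estimate then follows from one barrier
function and Green's identity. For a neck of radius $\ep$, the conformal
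factor is $1+\mathcal{O}(\ep|\log\ep|)$.
\end{abstract}

\section{Introduction and statement of the theorem}

Gluing produces new solutions of a geometric equation from known ones, and
describes the new solutions in terms of the old. For constant scalar
curvature metrics, connected sums at points were constructed by Joyce
\cite{Joy} and by Mazzeo, Pollack and Uhlenbeck \cite{MPU}. Mazzieri
\cite{Maz1} extended the construction to the generalized connected sum
$M=M_1\,\sharp_K\,M_2$ along a submanifold $K$ of codimension at least $3$.
The purpose of this paper is to give a simpler proof of his theorem.

\medskip

The restriction on the codimension is the one under which Gromov and Lawson
\cite{GL} and Schoen and Yau \cite{SY} showed that surgery preserves
positive scalar curvature. Mazzieri's theorem gives metrics whose scalar
curvature is constant and which stay close to the original ones away from
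$K$. His construction was later adapted to scalar flat metrics \cite{Maz2},
to the Einstein constraint equations \cite{Maz3,DM} and to manifolds with
boundary \cite{Kaz}.

\medskip

The setting is the following. The closed $m$-dimensional manifolds
$(M_1,g_1)$ and $(M_2,g_2)$ have the same constant scalar curvature $S$. A
closed manifold $(K,g_K)$ is isometrically embedded in both, with
codimension $n\geq 3$, and its two normal bundles are identified. The
linearized Yamabe operators
\[
L_{g_i}:=\Delta_{g_i}+\lambda,\qquad \lambda:=\frac{S}{m-1},
\]
are assumed to be injective.\footnote{In the arXiv version of \cite{Maz1}
the letter $n$ denotes sometimes the dimension and sometimes the
codimension. In the Yamabe equation and its linearization it is the
dimension, our $m$.} To form $M$, one deletes from each $M_i$ the open tube
of radius $\ep$ about $K$ and glues the remaining pieces along their
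boundaries. The diffeomorphism type of $M$ does not depend on $\ep$.

\begin{teor}\label{main}
For every sufficiently small $R>0$ there are $\ep_0,c>0$ such that, for all
$\ep\in(0,\ep_0)$, the manifold $M$ carries a smooth metric
$\tilde g_\ep=u_\ep^{4/(m-2)}\gep$ of constant scalar curvature $S$ with the
following properties.

\medskip

(i) The metric $\gep$ equals $g_i$ outside the tube of radius $R$ about $K$
in $M_i$, $i=1,2$, and
\[
\|u_\ep-1\|_{L^\infty(M)}\leq c\,\ep\,|\log\ep| .
\]

(ii) As $\ep\to0$, $\tilde g_\ep\to g_i$ smoothly on every compact subset of
$M_i\setminus K$, $i=1,2$.
\end{teor}

This contains \cite[Theorem 1.1]{Maz1}. The bound there is
$c\,\ep^{\frac{n-2}{2}-\delta}$ with
$\max\{0,\frac{n-4}{2}\}<\delta<\frac{n-2}{2}$, and all these exponents are
less than $1$. In both constructions $\ep$ is the radius of the neck, up to
a constant factor.

\medskip

We keep the general plan of \cite{Joy} and \cite{Maz1}: insert a
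Schwarzschild neck, invert the linearized operator, and find a fixed point.
The use of a barrier on the neck also comes from \cite{Maz1}. The proof
differs from that of \cite{Maz1} in three ways.

First, instead of rescaling all the directions normal to $K$, we change only
the coefficient of $dr^2$, where $r$ is the distance to $K$. This is the
intrinsic form of the bending of Gromov and Lawson, and the identity
(\ref{exact}) below is a form of their curvature formula (see \cite{GL}, and
\cite{EF} for a corrected account). It replaces the term by term expansion
of the Christoffel symbols and of the curvature tensor.

Second, $\log r$ is strictly subharmonic on the whole neck. This barrier
controls solutions in the ordinary supremum norm. There is no conjugation of
the Laplacian and no weight exponent to choose, and the nonlinear step is an
immediate contraction.

Third, away from the neck we test the equation against the Green function of
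$L_{g_i}$, cut off near $K$. The cut-off costs little because thin tubes
have small capacity, a classical idea (see for instance \cite{RT}). This
gives the global estimate directly, with no argument by contradiction, no
passage to a limit and no removable singularity theorem.

\medskip

The hypothesis on $L_{g_i}$ excludes $S=0$. That case is treated in
\cite{Maz2} by an iterated parametrix, with rates comparable to the one in
(i).

\section{Construction of the approximate metrics}

We may assume that the identification of the normal bundles is a linear
isometry on each fiber: differentiate it along the zero section and take the
orthogonal part of the polar decomposition. For a small $R_0\in(0,1)$, the
normal exponential maps then identify the tubes of radius $R_0$ about $K$ in
$M_1$ and $M_2$ with a single disc bundle. On $M_i$ we set
$r:=\min\{1,{\rm dist}_{g_i}(\cdot,K)\}$.

Cover the disc bundle by finitely many relatively compact Fermi charts
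$(z,x)$, where $z$ is a coordinate on $K$ and $x\in\mathbb{R}^n$ refers to
an orthonormal normal frame. Then $r=|x|$ and, since both embeddings are
isometric,
\begin{equation}\label{fermi}
g_i=g_K+|dx|^2+\bigo{r},\qquad i=1,2 .
\end{equation}
By the Gauss lemma, each $g_i$ is the sum of $dr^2$ and an $r$-dependent
metric on the unit normal bundle $\Sigma$.

\medskip

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,2]$
and $\chi=0$ on $[3,\infty)$. Let $R\leq R_0$ be a radius, to be fixed in
(\ref{R}), and let $\ep<R/6$. We first make the two metrics agree on
$\{r\leq2\ep\}$ by setting
\[
\bar g_i:=g_i+\chi(r/\ep)\,(g_1-g_i).
\]
On the tube this is a convex combination of $g_1$ and $g_i$, so it still has
the form $dr^2+h_i(r)$. Next, for $r\geq\ep$, we put
\[
\mu(r):=\chi(4r/R)\,(\ep/r)^{n-2}.
\]
Then $\mu(\ep)=1$, $0\leq\mu<1$ for $r>\ep$, and
\begin{equation}\label{mu}
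-r\mu'\geq\mu,\qquad \frac{\mu}{r}+|\mu'|\leq C\,\ep^{n-2}r^{1-n}.
\end{equation}
Here and below, all constants are independent of $\ep$. On
$M_i\cap\{r>\ep\}$ we define
\begin{equation}\label{metric}
\gep:=\bar g_i+\frac{\mu}{1-\mu}\,dr^2 .
\end{equation}
Thus $\gep=(1-\mu)^{-1}dr^2+h_i(r)$ on the tube, and $\gep=g_i$ for
$r\geq 3R/4$.

\medskip

The two halves join smoothly. As the collar coordinate of $M$ across
$\{r=\ep\}$, take $t=(-1)^i\sqrt{r-\ep}$ on the half coming from $M_i$. For
$r<2\ep$ we have $h_1=h_2$, so on both sides
\[
\gep=\frac{4t^2}{1-\mu(\ep+t^2)}\,dt^2+h_1(\ep+t^2).
\]
The coefficient of $dt^2$ is smooth and positive at $t=0$, because
$\mu(\ep)=1$ and $\mu'(\ep)<0$. Hence $\gep$ is a smooth metric on $M$.
Following \cite{Maz1}, we call $T:=\{r\leq R\}\subset M$ the polyneck. The
function $r=\ep+t^2$ is smooth on $T$. In the next two sections we compute
on $\{r>\ep\}$, and the resulting inequalities extend to $\{r=\ep\}$ by
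continuity.

\section{The scalar curvature of the polyneck}

We work on one half of $T$ and drop the index from $\bar g_i$ and $h_i$. The
tensor $g_1-g_i$ is smooth, and it is $\bigo{r}$ by (\ref{fermi}). The
derivatives of order $j$ of $\chi(r/\ep)$ are $\bigo{r^{-j}}$. So in the
Fermi charts
\[
\bar g=g_K+|dx|^2+\bigo{r},\qquad \partial\bar g=\bigo{1},\qquad
\partial^2\bar g=\bigo{r^{-1}}.
\]
Hence the Christoffel symbols of $\bar g$ are bounded and its curvature is
$\bigo{r^{-1}}$. The second fundamental form $A$ of the level sets of $r$ is
the $\bar g$-Hessian of $r=|x|$, and therefore
\[
A=\frac{|dx|^2-dr^2}{r}+\bigo{1}.
\]
With respect to $g_K+|dx|^2$, the numerator is an orthogonal projection of
rank $n-1$. Writing $H$ for the $\bar g$-trace of $A$, we obtain
\begin{equation}\label{H}
H=\frac{n-1}{r}+\bigo{1},\qquad |A|^2=\frac{n-1}{r^2}+\bigo{r^{-1}}.
\end{equation}
These bounds do not involve $R$. Since $n\geq3$, we can now fix any $R$ so
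small that
\begin{equation}\label{R}
rH\geq\frac32\quad\mbox{for } r\leq R,\qquad\mbox{and}\qquad
|\lambda|R^2\leq\frac12 .
\end{equation}
From here on, constants may depend on $R$.

\medskip

For any metric of the form $\bar g=dr^2+h(r)$, the Riccati and Gauss
equations give
\[
\partial_rH=-|A|^2-{\rm Ric}_{\bar g}(\partial_r,\partial_r),\qquad
S_{\bar g}=S_{h(r)}-\left(2\,\partial_rH+H^2+|A|^2\right).
\]
The metric $\gep$ has the same form in terms of its own radial arclength.
Passing from $\bar g$ to $\gep$ leaves $h(r)$ unchanged and multiplies each
of $\partial_r$, $A$ and $H$ by $\sqrt{1-\mu}$. Consequently
\begin{align}
S_{\gep}&=S_{h(r)}-(1-\mu)\left(2\,\partial_rH+H^2+|A|^2\right)+\mu'H
\nonumber\\
&=S_{\bar g}+\mu\left(H^2-|A|^2
-2\,{\rm Ric}_{\bar g}(\partial_r,\partial_r)\right)+\mu'H .\label{exact}
\end{align}
Inserting (\ref{H}), we find
\[
S_{\gep}-S=(S_{\bar g}-S)+(n-1)\,r^{1-n}\left(r^{n-2}\mu\right)'
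+\bigo{\frac{\mu}{r}+|\mu'|}.
\]
Each of the three terms is $\bigo{\ep^{n-2}r^{1-n}}$. Indeed, the first is
$\bigo{r^{-1}}$ and vanishes for $r\geq3\ep$. In the second,
$r^{n-2}\mu=\ep^{n-2}\chi(4r/R)$. The third is bounded by (\ref{mu}). Since
$r\geq\ep$, $n\geq3$, and $S_{\gep}=S$ outside $T$, we have proved the
following.

\begin{lemma}\label{curv}
On all of $M$,
\[
|S_{\gep}-S|\leq C\,\ep^{n-2}r^{1-n}\leq C\,\ep\,r^{-2}.
\]
\end{lemma}

\section{Analysis of the linearized operator}

Set $p=\frac{m+2}{m-2}$ and $c_m=\frac{m-2}{4(m-1)}$. For $u>0$, the metric
$u^{4/(m-2)}\gep$ has scalar curvature $S$ if and only if
\[
\Delta_{\gep}u=c_m\left(S_{\gep}u-Su^p\right).
\]
Put $u=1+v$ and $L_\ep:=\Delta_{\gep}+\lambda$. Since $c_m(p-1)S=\lambda$,
the equation reads
\begin{equation}\label{yamabe}
L_\ep v=F_\ep(v):=c_m(S_{\gep}-S)(1+v)-c_mS\left((1+v)^p-1-pv\right).
\end{equation}
We write $\|\cdot\|$ for the supremum norm on $M$. In view of Lemma
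\ref{curv}, we need to bound $\|v\|$ in terms of $\|r^2L_\ep v\|$.

\subsection{The Laplacian on the polyneck and a barrier function}

On the tube, $\Delta_{\bar g}=\partial_r^2+H\partial_r+\Delta_{h(r)}$.
Multiplying $\partial_r$ and $H$ by $\sqrt{1-\mu}$ as before, we get
\begin{equation}\label{lap}
\Delta_{\gep}=\Delta_{\bar g}-\mu\left(\partial_r^2+H\partial_r\right)
-\frac{\mu'}{2}\,\partial_r .
\end{equation}
By (\ref{R}) and (\ref{mu}),
\[
r^2\Delta_{\gep}\log r=(1-\mu)(rH-1)-\frac{r\mu'}{2}
\geq\frac{1-\mu}{2}+\frac{\mu}{2}=\frac12 .
\]
Moreover $\Delta_{\gep}r^2\geq2r^2\Delta_{\gep}\log r$, by the chain rule
applied to $r^2=e^{2\log r}$. This gives the barrier.

\begin{lemma}\label{barrier}
On $T$ we have $\Delta_{\gep}\log r\geq\frac12\,r^{-2}$ and
$\Delta_{\gep}r^2\geq1$.
\end{lemma}

\subsection{Local {\it a priori} estimate on the polyneck}

Let $v\in\mathcal{C}^\infty(M)$ and $a:=\|r^2L_\ep v\|$, so that
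$|\Delta_{\gep}v|\leq|\lambda|\,\|v\|+a\,r^{-2}$. By Lemma \ref{barrier},
the two functions
\[
\pm v+|\lambda|\,\|v\|\,r^2+2a\log r
\]
are subharmonic on $T$. They therefore attain their maxima on
$\partial T=\{r=R\}$, and on $T$ we get
\[
|v|\leq\max_{r=R}|v|+|\lambda|R^2\,\|v\|+2a\log(R/r).
\]
Now $|\lambda|R^2\leq1/2$ and $\log(R/r)\leq|\log\ep|$. Absorbing the middle
term, we arrive at the following estimate.

\begin{prop}\label{local}
Every $v\in\mathcal{C}^\infty(M)$ satisfies
\[
\|v\|\leq2\max_{r\geq R}|v|+4\,|\log\ep|\,\|r^2L_\ep v\| .
\]
\end{prop}

\subsection{Global {\it a priori} estimate using the Green function}

It remains to control $v$ outside the polyneck. This is the only place where
the injectivity of $L_{g_i}$ is used.

\begin{prop}\label{global}
For all sufficiently small $\ep$ and all $v\in\mathcal{C}^\infty(M)$,
\[
\|v\|\leq C\,|\log\ep|\,\|r^2L_\ep v\| .
\]
\end{prop}

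\begin{proof}
The operator $L_{g_i}$ is elliptic, self-adjoint and injective on the closed
manifold $M_i$, so it is invertible. We use two standard properties of the
kernel of its inverse, the Green function: it is smooth off the diagonal,
and it is $\bigo{{\rm dist}^{2-m}}$. Let $y\in M_i$ with $r(y)\geq R$, and
let $G$ be the Green function with pole $y$, so that $L_{g_i}G=\delta_y$.
Then $G$ does not depend on $\ep$, and it is bounded in $L^1(M_i)$ and in
$\mathcal{C}^2(\{r\leq3R/4\})$, uniformly in $y$.

The function $\varphi:=(1-\chi(r/\ep))\,G$ vanishes for $r\leq2\ep$, and we
extend it by zero to the other half of $M$. For $r\geq3R/4$ we have
$\varphi=G$ and $\gep=g_i$. Hence
\[
L_\ep\varphi=\delta_y+E,
\]
where $E$ is smooth and supported in $M_i\cap\{2\ep\leq r\leq3R/4\}$. We
estimate $E$ from (\ref{lap}), using (\ref{mu}) and (\ref{H}).
\begin{itemize}
\item For $2\ep\leq r\leq3\ep$, the derivatives of order $j\leq2$ of
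$\varphi$ in the Fermi charts are $\bigo{\ep^{-j}}$, and the coefficients of
$\Delta_{\bar g}$ are bounded. So $E=\bigo{\ep^{-2}}$.
\item For $3\ep\leq r\leq3R/4$, we have $\varphi=G$, $\bar g=g_i$ and
$L_{g_i}G=0$. So
\[
E=-\mu\left(\partial_r^2G+H\partial_rG\right)-\frac{\mu'}{2}\,\partial_rG
=\bigo{\ep^{n-2}r^{1-n}}.
\]
\end{itemize}
On $\{2\ep\leq r\leq R\}$ we have $\mu\leq1/2$, so the volume element of
$\gep$ is at most $Cr^{n-1}dr$ times a fixed volume element of $\Sigma$.
Since $n\geq3$, it follows that
\[
\int_M|E|\dvol\leq C\ep^{n-2},\qquad \int_Mr^{-2}|\varphi|\dvol\leq C .
\]
Green's identity now yields
\[
|v(y)|=\left|\int_M\left(\varphi\,L_\ep v-Ev\right)\dvol\right|
\leq C\,\|r^2L_\ep v\|+C\ep^{n-2}\,\|v\| .
\]
We insert this in Proposition \ref{local}. For small $\ep$, the term
containing $\|v\|$ is absorbed by the left hand side.
\end{proof}

\section{The fixed point argument}

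Let $\ep$ be small. By Proposition \ref{global}, the self-adjoint elliptic
operator $L_\ep$ is injective, hence invertible on $\mathcal{C}^\infty(M)$.
By density its inverse extends to $\mathcal{C}^0(M)$, where it gives
solutions in the sense of distributions and satisfies
\[
\|L_\ep^{-1}f\|\leq C\,|\log\ep|\,\|r^2f\| .
\]
Let $P_\ep:=L_\ep^{-1}\circ F_\ep$, and let $v,w\in\mathcal{C}^0(M)$ with
$\|v\|,\|w\|\leq\rho\leq1/2$. From (\ref{yamabe}), Lemma \ref{curv} and
$r\leq1$ we get
\[
\|r^2F_\ep(0)\|\leq C\ep,\qquad
\|r^2\left(F_\ep(v)-F_\ep(w)\right)\|\leq C(\ep+\rho)\,\|v-w\| .
\]
So there is a constant $C_1$, independent of $\ep$ and $\rho$, such that
\[
\|P_\ep(0)\|\leq C_1\,\ep\,|\log\ep|,\qquad
\|P_\ep(v)-P_\ep(w)\|\leq C_1\,|\log\ep|\,(\ep+\rho)\,\|v-w\| .
\]
Take $\rho=2C_1\ep|\log\ep|$. For small $\ep$, both $\rho$ and
$C_1|\log\ep|(\ep+\rho)$ are at most $1/2$. Then $P_\ep$ maps the closed
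ball of radius $\rho$ in $\mathcal{C}^0(M)$ into itself and is a contraction
there. Its fixed point $v_\ep$ solves (\ref{yamabe}), and
$u_\ep:=1+v_\ep\geq1/2$. By $L^q$ and Schauder regularity
\cite[Chapters 6 and 9]{GT}, $u_\ep$ is smooth. Thus
$\tilde g_\ep=u_\ep^{4/(m-2)}\gep$ has scalar curvature $S$, and (i) holds
with $c=2C_1$.

\medskip

Finally, on a compact subset of $M_i\setminus K$ we have $\bar g_i=g_i$ for
small $\ep$, and $\mu\to0$ with all its derivatives. By (\ref{metric}),
$\gep\to g_i$ and $S_{\gep}\to S$ smoothly on such sets. In particular
$v_\ep$ and $F_\ep(v_\ep)$ tend to $0$ locally uniformly on
$M_i\setminus K$. The interior $L^q$ estimates for (\ref{yamabe}) give
$v_\ep\to0$ in $\mathcal{C}^{1,\alpha}_{\rm loc}$, and the interior Schauder
estimates then give the convergence of all derivatives. This proves (ii),
and with it Theorem \ref{main}.\qed

\end{document}
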